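\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\ren}{\R^N}
\newcommand{\sph}{\mathbb S^{N-1}}
\newcommand{\E}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sS}{\mathsf S}
\newcommand{\sC}{\mathsf C}
\newcommand{\e}{\varepsilon}
\newcommand{\Per}{\operatorname{Per}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Extremals of fractional CKN inequalities]{Symmetrization and extremals for Caffarelli-Kohn-Nirenberg inequalities of fractional order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N\ge3$, $0<s<1$ and $1\le p<N/s$. For $-ps<\beta<\frac{N-ps}2$, $\beta\ne0$, consider
$$
\E(u)=\int_{\ren}\int_{\ren}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}|x|^\beta|y|^\beta}\,dx\,dy .
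$$
We prove the following results.
\begin{enumerate}
\item If $-\frac{ps}2<\beta<0$, Schwarz symmetrization does not increase $\E$. For every $\beta>0$ the same holds for the symmetrization with respect to $|x|^{-2N\beta/(N-ps)}dx$.
\item For every $p>1$, the Caffarelli-Kohn-Nirenberg inequality associated with $\E$ has extremals, and up to sign they are all radial and nonincreasing. For $\beta>0$ this covers all exponents above $p$, up to and including the critical one. For each $\beta<0$ it covers an explicit interval of exponents.
\item For $p=1$, in the same range, centered balls are optimal and the best constant is explicit.
\end{enumerate}
\end{abstract}
\maketitle

\section{Introduction}

Abdellaoui and Bentifour \cite{AB} established the following nonlocal counterpart of the inequalities of Caffarelli, Kohn and Nirenberg \cite{CKN}.

\begin{Theorem}[Abdellaoui-Bentifour]\label{th:AB}
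Let $0<s<1$, $1<p<\frac Ns$, $0<\beta<\frac{N-ps}2$ and $p^*_s=\frac{pN}{N-ps}$. There is $S>0$ such that, for all $u\in\mathcal C_0^\infty(\ren)$,
\begin{equation}\label{AB}
\E(u):=\int_{\ren}\int_{\ren}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\frac{dx\,dy}{|x|^\beta|y|^\beta}
\ge S\Big(\int_{\ren}\frac{|u|^{p^*_s}}{|x|^{2\beta p^*_s/p}}\,dx\Big)^{p/p^*_s}.
\end{equation}
\end{Theorem}

This inequality belongs to a larger family, see \cite{NS}. For $-ps<\beta<\frac{N-ps}2$ and $1\le p<q\le p^*_s$ put
$$
\kappa=N-ps-2\beta,\qquad \|u\|_q=\Big(\int_{\ren}|u|^q|x|^{\frac{q\kappa}p-N}dx\Big)^{1/q},
$$
\begin{equation}\label{S}
S(\beta,q)=\inf_{u\in\mathcal C_0^\infty(\ren)\setminus\{0\}}\frac{\E(u)}{\|u\|_q^p}.
\end{equation}
The choice $q=p^*_s$ gives \eqref{AB}. The basic question about the sharp form of these inequalities is whether the extremals of \eqref{S} are radial.

In the local case the answer is known. It is due to Dolbeault, Esteban and Loss \cite{DEL} for $p=2$, and to Fan, Li and Zhang \cite{FLZ} for general $p$. The latter work rests on the next result, \cite[Corollary 1.1]{FLZ}, which completes those of \cite{ABCMP}.

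\begin{Theorem}[Fan-Li-Zhang]\label{th:FLZ}
Let $N\ge3$, $K\ge0$ and $0<L+1-K\le\frac{N-1}{N-1+K}$. Then centered balls minimize $\int_{\partial F}|x|^Kd\mathcal H^{N-1}$ among sets with given $\int_F|x|^Ldx$.
\end{Theorem}

Much less is known in the fractional case. For $\beta=0$ one has the rearrangement inequality of Almgren and Lieb \cite{AL}, with the equality cases of \cite{FS}. For $p=2$ a ground state representation turns the weights into a Hardy potential. This gives radial symmetry when $\beta>0$, see \cite{GS,ADG}, but not the monotonicity of $u$, as is pointed out in \cite{DGK}. For $p=2$ and $\beta<0$, symmetry can fail \cite{ADG}, while it holds if $q-2$ is below a non-explicit threshold \cite{DGK}.

For $p\ne2$ the weights cannot be removed in this way, and we have found no symmetry result with $\beta\ne0$ in the literature. What is missing is a rearrangement inequality. Roy and Sahu \cite{RS} showed that Schwarz symmetrization can increase $\E$ when $\beta>0$. They left open the case of growing weights in dimensions $N\ge2$.

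The purpose of this paper is to prove such an inequality and to draw its consequences. We consider pairs $(\beta,\gamma)$ of one of the following types:
\begin{itemize}
\item[(A)] $0<\beta<\frac{N-ps}2$ and $\gamma=\frac{2N\beta}{N-ps}$;
\item[(B)] $-\frac{ps}2<\beta<0$ and $\gamma=0$;
\item[(C)] $-ps<\beta\le-\frac{ps}3$ and $\gamma=ps+2\beta-\frac{ps+\beta}{100N}$.
\end{itemize}
Every admissible $\beta\neq0$ occurs in this list. Let $d\mu=|x|^{-\gamma}dx$. If $\mu(A)<\infty$, $A^*$ denotes the centered ball with $\mu(A^*)=\mu(A)$. Let $X$ be the vector space of measurable $u$ with $\E(u)<\infty$ and $\mu(\{|u|>\tau\})<\infty$ for all $\tau>0$. For $u\in X$ define $u^*$ by $\{u^*>\tau\}=\{|u|>\tau\}^*$. Finally, set
$$
I(A,B)=\int_A\int_{\ren\setminus B}\frac{dy\,dx}{|x-y|^{N+ps}|x|^\beta|y|^\beta}.
$$

\begin{Theorem}\label{main}
Let $N\ge3$, $0<s<1$, $1\le p<\frac Ns$, and assume {\rm(A)}, {\rm(B)} or {\rm(C)}. Then
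\begin{equation}\label{sets}
I(A,B)\ge I(A^*,B^*)
\end{equation}
for all sets $A,B$ of finite $\mu$-measure, and
\begin{equation}\label{PS}
\E(u)\ge\E(u^*)\qquad\text{for all }u\in X.
\end{equation}
If $p>1$, $u^*>0$ everywhere and equality holds in \eqref{PS}, then $|u|=u^*$ a.e.
\end{Theorem}

In case (B), $u^*$ is the Schwarz symmetrization. Thus the question of \cite{RS} has a positive answer for these weights. Our second main result concerns the extremals.

\begin{Theorem}\label{main2}
Let $N\ge3$, $0<s<1$ and $1<p<\frac Ns$. Assume one of the following:
\begin{itemize}
\item[(A)] $0<\beta<\frac{N-ps}2$ and $p<q\le p^*_s$;
\item[(B)] $-\frac{ps}2<\beta<0$ and $p<q\le\frac{pN}{N-ps-2\beta}$;
\item[(C)] $-ps<\beta\le-\frac{ps}3$ and $p<q\le p+\frac{p(ps+\beta)}{100N\kappa}$.
\end{itemize}
Then $S(\beta,q)>0$ and $\E(u)\ge S(\beta,q)\|u\|_q^p$ on $X$. Equality is attained by a nonzero function. Up to sign, every such function is positive, radial and nonincreasing.
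\end{Theorem}

In each case the condition on $q$ reads $p<q\le p(N-\gamma)/\kappa$. For $N\ge3$, part (A) settles the symmetry problem for \eqref{AB} in the whole range of Theorem \ref{th:AB}. Parts (B) and (C) extend the symmetry theorem of \cite{DGK} to all $p>1$, with explicit ranges. We do not determine the exact threshold of symmetry breaking for $\beta<0$, and we do not treat $N\le2$.

As an application we obtain explicit optimal constants. In particular, for $p=1$ we solve the isoperimetric problem for the weighted fractional perimeter.

Theorems \ref{main} and \ref{main2} are proved in Section \ref{sec2}. We extend the weights $|x|^{-\beta}$ and $|x|^{\beta-\gamma}$ to a half-space, in the spirit of \cite{CS}, and foliate the half-space by the level sets of the quotient of the two extensions. The main work is to show that centered spheres are isoperimetric on each leaf. Inequality \eqref{sets} then follows from a comparison argument of the kind used for Steiner symmetrization in \cite{ATDL,Ba}. Only the product $ps$ enters \eqref{sets}, which is why a linear extension serves for every $p$. Theorem \ref{th:FLZ} is used only in case (C). Section \ref{sec3} contains the application.

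We will often use the following elementary fact, which holds because $\mu(A\setminus A^*)=\mu(A^*\setminus A)$.

\begin{Lemma}\label{bath}
Let $\mu$ be a locally finite measure with a positive radial density and let $\mu(A)<\infty$. If $\varphi\ge0$ is radial and nondecreasing, then $\int_{A\setminus A^*}\varphi\,d\mu\ge\int_{A^*\setminus A}\varphi\,d\mu$. The inequality is reversed if $\varphi$ is nonincreasing. If $\varphi$ is strictly increasing, equality forces $A=A^*$ a.e.
\end{Lemma}

\section{Statement and proof of the main results}\label{sec2}

Throughout this section $N\ge3$ and
$$
\sigma=ps,\qquad\nu=N-\gamma,\qquad a=\nu/N,\qquad\delta=\nu-\kappa,\qquad\lambda=\gamma-\beta.
$$
In all three cases $\delta>0$, $0<\lambda<N+\sigma$ and $\delta+\lambda=\sigma+\beta$.

We start with a local isoperimetric inequality. For constant $k$ it is contained in \cite{ABCMP}. As in \cite{Ch} and \cite{FLZ}, the proof studies the generating curve of an axially symmetric minimizer.

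\begin{Lemma}\label{iso}
Let $w\in C^1(0,\infty)$ be positive and put $k(t)=\frac d{dt}\log w(e^t)$. Assume that $0\le k\le1$ and that, on the set $\{k>0\}$, $k$ is smooth and
\begin{equation}\label{k}
k_t+(N-2)k(1-k)\ge0.
\end{equation}
Then centered balls minimize $\Per_w(F)=\int_{\partial F}w(|x|)\,d\mathcal H^{N-1}$ among bounded open sets of class $C^1$ with given Lebesgue measure.
\end{Lemma}

\begin{proof}
\emph{Step 1. Reduction.} We may suppose $k\not\equiv0$. By \eqref{k}, $\{k>0\}=(t_*,\infty)$ with $t_*\ge-\infty$. If $\zeta:\R\to[0,1]$ is smooth and nondecreasing, the hypotheses are preserved on replacing $k$ by $\zeta k$. For smooth $k$ they are also preserved on replacing $k$ by $k+\zeta(1-k)$. We make the first change just to the right of $t_*$ and the second near $+\infty$. By approximation, we can therefore assume that $w$ is smooth, constant near $0$ and linear near infinity.

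The isoperimetric inequality outside a ball gives
$$
|E\setminus B_R|^{1-1/N}\le Cw(R)^{-1}\Per_w(E;\{|x|>R\}).
$$
Hence minimizing sequences are tight, and a minimizer $E$ exists among sets of finite perimeter. Let $v(R)=|E\setminus B_R|$. Cutting $E$ at a large radius $R$ and restoring the volume by a fixed deformation, we get $\Per_w(E;\{|x|>R\})\le w(R)|v'|+Cv$. So $v'\le-cv^{1-1/N}$, and $E$ is bounded.

Spherical symmetrization does not increase the perimeter in any radial Borel set \cite[Theorem 1.1]{CPS}. We may thus assume that each $E\cap\partial B_r$ is a cap centered at $re_1$. The boundary of $E$ is smooth outside a set of dimension at most $N-8$, see \cite{Mo}. By symmetry, singular points can only lie on the axis. A tangent cone at such a point is minimal and axially symmetric, hence flat. So $\partial E$ is smooth.

Let $r_0=\max_{\overline E}|x|$. If $k=0$ at radius $r_0$, then $w$ is constant on $B_{r_0}$ and the classical inequality applies. If $\partial B_{r_0}\subset\partial E$, we are done because $w$ is nondecreasing. We assume that neither holds and derive a contradiction.

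\emph{Step 2. The generating curve.} Follow $\partial E$ in the half-plane $\{(x_1,x_2):x_2\ge0\}$ by arc length $\ell\in[0,\bar\ell]$, from $r_0e_1$ until it returns to the axis. Write the point as $r(\cos\theta,\sin\theta)$ and the outer normal as $(\cos\chi,\sin\chi)$, with $\chi(0)=0$. Put $\alpha=\chi-\theta$. Cap symmetry gives $0\le\alpha\le\pi$. With ${}'=r\frac d{d\ell}$ and $t=\log r$ we have $t'=-\sin\alpha$ and $\theta'=\cos\alpha$. The principal curvatures are $c_1=\chi_\ell$ and $c_2=\sin\chi/x_2$, and
\begin{equation}\label{cmc}
H:=c_1+(N-2)c_2=\frac{\Lambda}{w}-\frac{k\cos\alpha}r
\end{equation}
for a constant $\Lambda$. Evaluating at $r_0e_1$ shows that $\Lambda>0$.

Let $m=r(c_1-c_2)$ and $b=\sin\alpha\cot\theta$. Then $\alpha'=m+b$ and $b'=m\cos\alpha\cot\theta-\sin\alpha\cos\alpha$, and \eqref{cmc} becomes
\begin{equation}\label{cmc2}
m+(N-1)b+(N-1+k)\cos\alpha=\Lambda r/w.
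\end{equation}
Differentiating and eliminating $\Lambda$, we obtain
$$
m'+(N-1)m\cos\alpha\cot\theta=\sin\alpha\,\big[D\cos\alpha+Nkb+(N-2+2k)m\big],
$$
where $D=k_t+(N-2)k+k^2\ge(N-1)k^2$ by \eqref{k}.

\emph{Step 3. The angle $\alpha$ reaches $\pi/2$.} Define
$$
j(\alpha)=\sin^{1-N}\alpha\int_0^\alpha\sin^N\vartheta\,d\vartheta,\qquad Z=(m-Nkj(\alpha))\sin^{N-1}\theta .
$$
Then $j_\alpha=\sin\alpha-(N-1)j\cot\alpha$. The terms containing $\cot\theta$ cancel in $Z'$, and with $c=(N-2+2k)\sin\alpha-Nkj_\alpha$ we find
$$
\frac{Z'-cZ}{\sin^{N-1}\theta}=D\sin\alpha\cos\alpha+Nj\Big[\big(k_t+(N-2+2k)k\big)\sin\alpha-Nk^2j_\alpha\Big].
$$
Let $[0,\ell_1)$ be the maximal interval on which $\alpha<\pi/2$. There $j_\alpha\le\sin\alpha$, so the bracket is nonnegative by \eqref{k}. Also $Z(0)=0$, and $D>0$ near the point where $\alpha$ first leaves $0$. By Gronwall's lemma $Z>0$ from that point on, up to and including $\ell_1$ if $r(\ell_1)>0$.

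Suppose $\ell_1=\bar\ell$. If $r(\bar\ell)>0$, then $Z(\bar\ell)=0$. If $r(\bar\ell)=0$, then near the origin $k=0$ and $\partial E$ is a smooth axially symmetric hypersurface of constant mean curvature, hence spherical; so $Z=0$ near $\bar\ell$. Both are impossible. Therefore
$$
\ell_1<\bar\ell,\qquad\alpha(\ell_1)=\pi/2,\qquad m(\ell_1)>0.
$$

\emph{Step 4. The curve cannot close.} By \eqref{cmc2},
\begin{equation}\label{cross}
(N-1)\alpha'=(N-2)m+\Lambda r/w\qquad\text{wherever }\alpha=\pi/2.
\end{equation}
So $\alpha>\pi/2$ on a maximal interval $(\ell_1,\ell_2)$. On it $\pi/2<\chi<2\pi$ and, by \eqref{cmc}, $H\ge H_1:=H(\ell_1)>0$. We claim that $\ell_2<\bar\ell$ and $m(\ell_2)>0$. This contradicts \eqref{cross}, since $\alpha'(\ell_2)\le0$.

Suppose first that $\chi$ reaches $\pi$ in $(\ell_1,\ell_2)$. Where $\chi\ge\pi$ we have $c_2\le0$, so $\chi_\ell=c_1\ge H_1$. Thus $\chi(\ell_2)\in(\pi,2\pi]$. If $\ell_2=\bar\ell$, then $\chi(\bar\ell)=2\pi$ and $dx_2/d\ell=1$ on arrival at the axis, which is absurd. So $\ell_2<\bar\ell$, and there $c_1>0\ge c_2$.

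Suppose now that $\chi<\pi$ on $(\ell_1,\ell_2)$. The function $M=x_2^{N-1}\big((N-1)c_2-H_1\big)$ satisfies
$$
M(\ell_1)<0,\qquad M_\ell=(N-1)x_2^{N-2}(H-H_1)\cos\chi\le0.
$$
Hence $M(\ell_2)<0$. So $x_2(\ell_2)>0$ and $(N-1)c_2<H$ at $\ell_2$, which is the claim.
\end{proof}

We now pass to the half-space. For $x=rx'\in\ren$, $|x'|=1$, and $z>0$ set
$$
\rho=\sqrt{r^2+z^2},\qquad\xi=\frac zr,\qquad\sS=\frac{\xi^2}{1+\xi^2},\qquad\sC=\frac1{1+\xi^2}.
$$
A dot denotes $\xi\frac d{d\xi}$, so that $\dot\sS=-\dot\sC=2\sS\sC$. For measurable $B\subset\ren$ let
$$
U_B(x,z)=c_0\int_B\frac{|y|^{-\beta}\,dy}{(|x-y|^2+z^2)^{\frac{N+\sigma}2}},\qquad\Phi=U_{\ren},
$$
where $c_0^{-1}=\int_{\ren}(1+|y|^2)^{-\frac{N+\sigma}2}dy$. With $F$ the Gauss hypergeometric series, let
$$
G=\rho^{-\lambda}F\big(\tfrac\lambda2,\tfrac{N+\sigma-\lambda}2;1+\tfrac\sigma2;\sS\big).
$$
For $r,z>0$ these functions solve
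\begin{equation}\label{ext}
\Delta_xU+U_{zz}+\frac{1+\sigma}zU_z=0.
\end{equation}
Both $\Phi$ and $G$ are positive and homogeneous, of degrees $-\sigma-\beta$ and $-\lambda$. We have $\Phi\ge c\rho^{-\sigma-\beta}$ and $G(x,0)=|x|^{-\lambda}$. Since $N>2$, the series defining $G$ diverges at $\sS=1$, so $G\to\infty$ on the axis $r=0$.

Define the following functions of $\xi$:
$$
h=\frac{r\Phi_r}\Phi,\qquad g=-\frac{rG_r}G,\qquad\hat h=h+\beta,\qquad\hat g=g-\lambda.
$$
By homogeneity, \eqref{ext} is equivalent to
\begin{equation}\label{ric}
\dot h=\sS h(N-2+h)+\sC\hat h(\hat h+\sigma),\qquad
\dot g=\sS g(N-2-g)-\sC\hat g(\hat g+\sigma).
\end{equation}

\begin{Lemma}\label{gh}
\begin{enumerate}
\item $\hat h(0^+)=0$ and $h=O(\xi^{-2})$ at infinity. If $\beta<0$, then $h>0>\dot h$. If $\beta>0$, then $h<0$ and $0<\dot h\le2\hat h$.
\item $g>0$ and $\hat g=\frac{\lambda(N-2-\lambda)}{\sigma+2}\xi^2+O(\xi^4)$ at $0$. If $\lambda\le N-2$, then $\dot g\ge0$ and $g\le N-2$. If $\lambda>N-2$, then $g<\lambda$. If $N-2<\lambda<\sigma$, then also $g>N-2$.
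\end{enumerate}
\end{Lemma}

\begin{proof}
If $\dot f=\sS A(f)+\sC B(f)$, then
\begin{equation}\label{crit}
\ddot f=2\sS A(f)=-2\sC B(f)\qquad\text{at every zero of }\dot f.
\end{equation}

(1) The function $z^\sigma\Phi(\cdot,z)$ is the convolution of $|x|^{-\beta}$ with a smooth, radially decreasing approximate identity. This gives the behavior of $h$ at both ends, and $\beta h<0$. If $\beta<0$, every critical point of $h$ is a strict minimum by \eqref{crit}. As $h>0=h(\infty)$, there is none.

Let $\beta>0$. Homogeneity and regularity on the axis give
$$
z^\sigma\Phi=c\rho^{-\beta}F_1(\sC),\qquad F_1=F\big(\tfrac\beta2,\tfrac{N-\sigma-\beta}2;\tfrac N2;\cdot\big).
$$
Hence $\hat h=-z\partial_z\log(z^\sigma\Phi)=\sS(\beta+2\sC F_1'/F_1)$. Since $F_1$ has positive coefficients, $\sC F_1'/F_1$ is positive and increases with $\sC$. So $\hat h>0$ and $\hat h/\sS$ decreases in $\xi$, whence $\dot h\le2\hat h$. By \eqref{crit} every critical point of $h$ is a strict maximum. As $h<0=h(\infty)$, there is none.

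(2) Positivity and the expansion follow from $g=\sC(\lambda+2\sS F'/F)$. If $\lambda=N-2$, then $G=r^{2-N}$ and $g\equiv\lambda$. If $\lambda<N-2$, then $\dot g>0$ near $0$, and \eqref{crit} would give $\ddot g>0$ at a first zero of $\dot g$. So $\dot g>0$, and \eqref{ric} yields $g<N-2$. If $\lambda>N-2$, then $g<\lambda$ near $0$ and $\dot g<0$ wherever $g=\lambda$. If in addition $\lambda<\sigma$, then $\dot g>0$ wherever $g=N-2$.
\end{proof}

The geometry of the level sets of $G/\Phi$ will be expressed through
$$
\omega=g+h,\qquad d=\hat g-\hat h,\qquad Y=\delta+\omega=\sigma+\hat g+\hat h,\qquad\Gamma=Y^2+\omega^2\xi^2,
$$
$$
\cR=N-1+2h+\frac{\kappa\omega}\delta,\qquad\Pi=\frac{\delta\cR}Y,\qquad\psi=\nu-\Pi=\frac{\delta(1+d)}Y .
$$
We have $\omega>0$ and $\cR>N-1$. This is clear for $\beta<0$, and is proved in Lemma \ref{pos} for $\beta>0$. Consequently $\Pi$ is a convex combination of $N-1+2h$ and $\kappa$, and $\inf\Pi>0$ because $Y$ is bounded. Direct computation from \eqref{ric} gives
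\begin{align}
\dot\omega&=(\nu-2)\sS\omega-(\sS\omega+\sC Y)d,&
\frac{\dot\omega}Y+d&=\frac\sS Y\big[(\nu-2)\omega+\delta d\big],\label{om}\\
\frac{\dot\Gamma}\Gamma&=\frac{2\dot\omega}Y+\frac{2\omega\xi^2}\Gamma\Big(\omega+\frac{\delta\dot\omega}Y\Big),&
-Y\dot\psi&=\psi\dot\omega-\delta\dot d=(\psi-\delta)\dot\omega+2\delta\dot h.\label{Ga}
\end{align}
We will need the signs of
$$
\cI=\frac{\dot\Gamma}\Gamma-\frac{\dot\omega}Y+d,\qquad
\cJ_b=\frac{\dot\Gamma}\Gamma-\frac{\dot\cR}\cR-1+\frac{(N-1)\cR}{b^2},
$$
and the following inequality, which will turn out to be \eqref{k}:
\begin{equation}\label{III}
-\dot\psi\le(N-2)(1+d)(a-\psi).
\end{equation}

\begin{Lemma}\label{pos}
In case {\rm(A)} we have $\omega>0$, $\cR>N-1$ and $\cJ_{N-1}\ge0$. If moreover $\kappa>N-1$, then $0<\psi<a$, $\cI\ge0$ and \eqref{III} holds.
\end{Lemma}

\begin{proof}
Put $M_\pm=\frac{N\pm\sigma}2$. Here $0<a<1$, $\delta=a\sigma$, $\kappa=2aM_-$, $\beta=(1-a)M_-$ and $\lambda=(1-a)M_+$.

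\emph{Step 1. Two monotone quantities.} Let $f_+=g/M_+$ and $f_-=-h/M_-$, and set
$$
\Theta_\pm=1-(a+f_\pm)^2-\xi^2f_\pm^2,\qquad A_\pm=a+(1+\xi^2)f_\pm.
$$
The two equations \eqref{ric} take the common form
\begin{equation}\label{f}
\dot f_\pm=(N-2\sS)f_\pm+\sC\big(M_\pm\Theta_\pm-N(1-a)\big).
\end{equation}
Dropping the index, $\dot\Theta=-2(A\dot f+\xi^2f^2)$. At a zero of $\dot\Theta$, \eqref{f} gives $\ddot f=(N-4\sS)\dot f+2(N-2)\sS f$. With $\zeta=(1+\xi^2)f/A\in(0,1)$ it follows that
$$
-\frac{\ddot\Theta}{2\xi^2f^2}=(N-2)\Big(\frac2\zeta-1\Big)+\sS(2-\zeta)^2>0.
$$
So all critical points of $\Theta_\pm$ are strict maxima. By Lemma \ref{gh},
$$
\Theta_+=-\tfrac{(N-2)(1-a^2)}{\sigma+2}\xi^2+O(\xi^4),\qquad\Theta_-(0^+)=0,\qquad\Theta_-<1-a^2=\Theta_-(\infty).
$$
Therefore $\dot\Theta_+<0<\dot\Theta_-$ everywhere. In particular $\Theta_+<0<\Theta_-$, so $f_+>f_-$ and $\omega>0$. Moreover
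\begin{equation}\label{varrho}
\varrho:=\cR-(N-1)=\frac{2M_+M_-}\sigma(f_+-f_-)=\frac2\sigma(M_-\hat g+M_+\hat h)>0.
\end{equation}
From \eqref{f} and \eqref{varrho} we get
\begin{equation}\label{NY}
\dot\varrho\le N\varrho,\qquad NY/\sigma=\cR+1+d.
\end{equation}

\emph{Step 2. The sign of $\cJ_{N-1}=\frac{\dot\Gamma}\Gamma-\frac{\dot\varrho}\cR+\frac\varrho{N-1}$.} By Step 1 the functions $\epsilon_\pm=\pm(\dot f_\pm+\xi^2f_\pm^2/A_\pm)$ are positive. Since $f^2/A$ increases with $f$, we also have $\epsilon_++\epsilon_-\ge\dot f_+-\dot f_-$. Now $Y+\omega\xi^2=M_+A_+-M_-A_-$, so the Cauchy-Schwarz inequality gives
$$
\frac{M_+f_+^2}{A_+}\le\frac{M_-f_-^2}{A_-}+\frac{\omega^2}{Y+\omega\xi^2}.
$$
Hence
$$
\dot\Gamma=2(Y+\omega\xi^2)\dot\omega+2\omega^2\xi^2\ge2(Y+\omega\xi^2)(M_+\epsilon_++M_-\epsilon_-).
$$
As $\Gamma\le Y(Y+\omega\xi^2)$ and $M_+<N$, we obtain
$$
\frac{\dot\Gamma}\Gamma\ge\frac{\sigma\,(\dot\varrho)^+}{M_+Y}\ge\frac{(\dot\varrho)^+}{\cR+1+d}.
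$$
At a point where $d\le0$ this yields $\cJ_{N-1}\ge\frac\varrho{N-1}-\frac{N\varrho}{\cR(\cR+1)}\ge0$.

At a point where $d>0$ we have $\hat g>0$. By Lemma \ref{gh}, $\dot g\ge0$ and $d<N-2$. Then \eqref{Ga} and \eqref{NY} give $\dot\Gamma/\Gamma\ge2\dot\omega/Y\ge N\dot\omega/(\sigma\cR)$. Since $\dot\varrho=N\dot\omega/\sigma-\dot g+\dot h$, we conclude that
$$
\cJ_{N-1}\ge\frac\varrho{N-1}-\frac{\dot h}\cR\ge\frac{\varrho-2\hat h}{N-1}\ge0.
$$

\emph{Step 3. The case $\kappa>N-1$.} Now $\sigma+2\beta<1$, so $\lambda<2\beta<N-2$. Thus $\hat g\ge0$, $\dot\omega>0$, $\omega\ge\hat h$ and $1+d\ge1-\hat h>\sigma$. In particular $\psi>0$. Since $(\nu-2)\omega+\delta d\ge(\kappa-2)\hat h>0$, \eqref{om} and \eqref{Ga} give $\cI\ge0$.

Let $\phi=1-\sigma-2\hat h>0$. One checks that
$$
a-\psi=\frac aY\big[(1-\sigma)\hat g+(1+\sigma)\hat h\big]>0,\qquad\psi-\delta=\frac{\delta\phi}Y,
$$
$$
\frac{\phi\omega}Y+2h=\Pi-(N-1)\le a-\psi.
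$$
By \eqref{om}, $\dot\omega\le\sS\omega(N-2+h)+\sC\hat hY$. Using \eqref{Ga}, \eqref{ric} and $0<N-2+h<N-2$, we get
\begin{align*}
-\dot\psi=\frac\delta Y\Big(\frac{\phi\dot\omega}Y+2\dot h\Big)
&\le\frac\delta Y\Big[\sS(N-2+h)\Big(\frac{\phi\omega}Y+2h\Big)+\sC(1+\sigma)\hat h\Big]\\
&\le\Big[\sS(N-2)\frac\delta Y+\sC\sigma\Big](a-\psi).
\end{align*}
Finally $\sigma<1+d$ and $\frac\delta Y\le\frac\sigma{\sigma+\hat h}\le1-\hat h\le1+d$. This proves \eqref{III}.
\end{proof}

\begin{Lemma}\label{neg}
In case {\rm(B)} we have $\psi>0$. Where $\psi<1$, $\cI\ge0$ and \eqref{III} holds. Where $\psi\ge1$, $\cJ_{N-1}\ge0$. In case {\rm(C)} we have $\Pi\le3N$ and $\cJ_{3N}\ge0$.
\end{Lemma}

\begin{proof}
\emph{Case} (B). Here $a=1$, $\lambda=-\beta$, $\delta=\sigma+2\beta$ and $\kappa=N-\delta$. Also
$$
d=g-h<\omega,\qquad1-\psi=\frac{\omega-\delta d}Y.
$$
We have $d(0^+)=0$ and $\dot d=\dot\omega-2\dot h>-(\sS\omega+\sC Y)d$. So $d$ increases wherever it is negative, and therefore $d\ge0$. It follows that $\psi>0$ and, by \eqref{om},
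\begin{equation}\label{two}
-d\le\dot\omega/Y\le(N-2)\omega/Y.
\end{equation}
Note also that $\delta\ge1$ implies $\lambda<\frac{N-1}2\le N-2$, and hence $\dot g\ge0$.

Let $\psi<1$. Then $\omega+\delta\dot\omega/Y\ge\omega-\delta d>0$, so $\cI\ge\dot\omega/Y+d\ge0$ by \eqref{Ga}. If $\delta\ge1$, then $\dot d\ge|\dot\omega|$, and $-\dot\psi\le0$ by \eqref{Ga}. If $\delta<1$, we combine $-\dot\psi\le(\psi-\delta)\dot\omega/Y$ with \eqref{two}. For $\psi\le\delta$ this gives $-\dot\psi\le(1-\psi)d$. For $\psi>\delta$ it gives
$$
-\dot\psi\le(N-2)(1-\delta)\omega/Y\le(N-2)(1-\psi).
$$
In each case \eqref{III} holds.

Let $\psi\ge1$. Then $\delta>1$, so $\dot g\ge0$ and $\kappa\le\Pi\le N-1$. By \eqref{ric}, $f=\dot h+2h$ satisfies
$$
\dot f=\big[\sS(N-2+2h)+\sC(2h+\delta+2)\big]f-2h\big[\sS h+\sC(2h+\delta+2)\big].
$$
If $f\le0$ somewhere, then $f$ decreases strictly from there on, which contradicts $f(\infty)=0$. Hence $\dot\omega\ge\dot h>-2h\ge-\omega$, and \eqref{Ga} gives
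$$
\cJ_{N-1}\ge\frac{2\dot\omega}Y-\frac{2\delta\dot h+\kappa\dot\omega}{\Pi Y}+\frac{\kappa\omega}{(N-1)\delta}.
$$
If $\dot\omega\ge0$, this is nonnegative because $\kappa\le\Pi$. If $\dot\omega<0$, we use $\dot h\le\dot\omega$ and $\Pi\le N-1$ to get
$$
(N-1)\cJ_{N-1}\ge\frac{\kappa\omega}\delta-(\kappa-2)\frac{|\dot\omega|}Y\ge0.
$$

\emph{Case} (C). Here $2\le\frac{2N}3<\kappa<2N$ and $h<N$, so $\Pi\le3N$. Moreover $\sigma+\beta=100N\delta<\frac{2N}3$ and $\frac{\sigma+\beta}2<\lambda<\sigma$. By Lemma \ref{gh},
$$
\omega\ge\min\{\lambda,N-2\}\ge50N\delta.
$$
Next, $\dot\omega\ge-NY$. Indeed, if $\lambda\le N-2$, then $\dot\omega\ge\dot h\ge\hat h(\hat h+\sigma)\ge\beta Y$. If $\lambda>N-2$, then $d\le-\hat h<N$ and \eqref{om} applies. Thus $\dot\Gamma/\Gamma\ge2\dot\omega/Y$ by \eqref{Ga}. Since $\dot\cR/\cR\le(\dot\omega)^+/\omega\le2(\dot\omega)^+/Y$, we find
$$
\cJ_{3N}\ge-2N-1+\frac{N-1}{9N^2}\,\frac{\kappa\omega}\delta\ge-2N-1+\frac{100}{27}(N-1)>0.
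$$
This completes the proof.
\end{proof}

We can now construct the foliation. Put
$$
\eta=\frac G\Phi,\qquad P=\frac1\sigma r^{N-1}z^{1+\sigma}\Phi^2,\qquad V=\frac P\nu(r\eta_z-z\eta_r).
$$
These functions are homogeneous of degrees $\delta$, $\kappa$ and $\nu$. We have $r\eta_r=-\omega\eta$ and $z\eta_z=Y\eta$. If $U$ solves \eqref{ext}, then $u=U/\Phi$ solves
\begin{equation}\label{div}
(Pu_r)_r+(Pu_z)_z+Pr^{-2}\Delta_{x'}u=0.
\end{equation}
Applying this to $\eta$ and using homogeneity, we obtain $V_r=P\eta_z>0$ and $V_z=-P\eta_r>0$. As $z\to0$ we have $P\eta/\xi\to r^\nu/\sigma$ and $Y\to\sigma$, so $V\to r^\nu/\nu$. By monotonicity and homogeneity,
\begin{equation}\label{V}
r^\nu/\nu\le V\le C\rho^\nu.
\end{equation}

Since $Y\ge\delta$, each level set $\Sigma_\eta$ of $\eta$ is a graph over $\ren\setminus\{0\}$. We parametrize it by $(t,x')\in\R\times\sph$, where $t=\log r$. Along $\Sigma_\eta$ we have $d\log\xi/dt=-\delta/Y$, and therefore
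\begin{equation}\label{leaf}
(\log P)_t=\Pi,\qquad V_t=\frac{P\eta\Gamma}{Y\xi},\qquad
(\log V_t)_t=\Pi-\frac\delta Y\Big(\frac{\dot\Gamma}\Gamma-\frac{\dot\omega}Y-1\Big).
\end{equation}
Because $\eta=\infty$ on the axis, $\rho\to0$ as $t\to-\infty$, locally uniformly in $\eta$. By \eqref{V}, $V$ increases from $0$ to $\infty$ on each leaf. Hence $(V,\eta)\in(0,\infty)^2$ are orthogonal coordinates, in which \eqref{div} becomes
\begin{equation}\label{eq}
u_{\eta\eta}+(P^2u_V)_V+Q^2\Delta_{x'}u=0,\qquad Q=\frac1{r|\nabla\eta|}=\frac{\sqrt\Gamma}Y\frac P{V_t}\ge\frac P{V_t}.
\end{equation}
We divide all volumes and areas on $\R\times\sph$ by $|\sph|$, and we give $\Sigma_\eta$ the measure $dm=dV\,dx'=V_t\,dt\,dx'$. As $\eta\to0$ we have $z\to0$ and $V_t\to r^\nu$, locally uniformly in $t$. Thus $m$ tends to $\mu/|\sph|$.

\begin{Theorem}\label{leaves}
Fix $\eta>0$. Let $E\subset\R\times\sph$ be a smooth bounded open set with $m(E)=V(t_1)$. Then, in the product metric,
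$$
\int_{\partial E}P\ge P(t_1).
$$
\end{Theorem}

\begin{proof}
Let $T$ be a $C^1$ diffeomorphism of $\R$ with $0<T_t\le1$, and let $L\ge0$. Define $w$ and $\upsilon$ by
$$
P=w(e^T)e^{(N-1)T},\qquad V_t=\upsilon\,e^{(N+L)T}T_t.
$$
It suffices to choose $T$ and $L$ so that
\begin{itemize}
\item[(i)] centered balls minimize $\Per_w(F)$ for given $\int_F|x|^Ldx$;
\item[(ii)] $\upsilon$ is nonincreasing.
\end{itemize}
Indeed, let $F$ be the image of $E$ under $(t,x')\mapsto e^{T(t)}x'$, and let $R=e^{T(t_1)}$. Since $T_t\le1$, we have $|\sph|\int_{\partial E}P\ge\Per_w(F)$. By (ii) and Lemma \ref{bath}, $\int_F|x|^L\ge\int_{B_R}|x|^L$. As $P$ is increasing, (i) gives $\Per_w(F)\ge|\sph|P(t_1)$.

In the notation of Lemma \ref{iso}, $k=\Pi/T_t-(N-1)$. From \eqref{leaf} we obtain two facts.
\begin{itemize}
\item Where $T_t=a$ and $L=0$, we have $k=1-\psi/a$ and $(\log\upsilon)_t=-\frac\delta Y\cI$. Condition \eqref{k}, in the variable $T$, is exactly \eqref{III}.
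\item Where $T_t=\Pi/b$ and $N+L=b+\frac{N-1}b$, we have $k=b-N+1$ and $(\log\upsilon)_t=-\frac\delta Y\cJ_b$ a.e.
\end{itemize}

In case (A) with $\kappa>N-1$, take $T_t=a$ and $L=0$. Lemmas \ref{pos} and \ref{iso} give (i) and (ii).

In case (A) with $\kappa\le N-1$ we have $\Pi\le N-1$. Take $T_t=\Pi/(N-1)$ and $L=0$. Then $w$ is constant, and Lemma \ref{pos} gives (ii).

In case (B), take $T_t=\min\{1,\Pi/(N-1)\}$ and $L=0$. Then $k=(1-\psi)^+$ and $\upsilon$ is locally Lipschitz. Lemmas \ref{neg} and \ref{iso} give (i) and (ii).

In case (C), take $b=3N$, $T_t=\Pi/b$ and $N+L=b+\frac{N-1}b$. Then (i) is Theorem \ref{th:FLZ} with $K=b-N+1$, and Lemma \ref{neg} gives (ii).
\end{proof}

The next comparison principle is a consequence.

\begin{Lemma}\label{comp}
Let $\mu(B)\le\mu(B_R)$ and $v=U_{B_R}/\Phi$. For every $\eta>0$ and every $E\subset\Sigma_\eta$ of finite measure,
$$
\int_E\frac{U_B}\Phi\,dm\le W(m(E),\eta),\qquad\text{where }W(V,\eta)=\int_0^Vv(V',\eta)\,dV'.
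$$
\end{Lemma}

\begin{proof}
\emph{Step 1. The equation for $W$.} The function $U_{\ren\setminus B_R}=(1-v)\Phi$ is smooth near the origin. So for $\xi\ge1$ and small $\rho$ we have $|\nabla v|\le C\rho^{\sigma+\beta-1}$. Also $P\le C\rho^\kappa$ there, and $|\nabla\eta|\ge\delta\eta/\rho$. Hence
$$
|P^2v_V|\le P|\nabla v|/|\nabla\eta|\le C\rho^{N-\beta}/\eta\to0\qquad\text{as }V\to0,
$$
locally uniformly in $\eta$. Integrating \eqref{eq} we obtain $W_{\eta\eta}+P^2W_{VV}=0$.

\emph{Step 2. An interior maximum.} By monotone convergence we may assume that $B$ is compact, of positive measure, and that $0\notin B$. Then $u=U_B/\Phi$ satisfies $0<u\le1$, and $u\to0$ as $\rho\to0$ or $\rho\to\infty$. Consequently
$$
u^\#(V,\eta)=\sup\Big\{\int_Eu\,dm:\ E\subset\Sigma_\eta,\ m(E)=V\Big\}
$$
is continuous and $u^\#\le V$. Fix $\e>0$. By \eqref{V}, $\{u>\e\}\subset\{V<C_\e\}$, so $u^\#\le\e V+C_\e$.

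Let $V_R=R^\nu/\nu$. As $\eta\to0$, $u\to0$ outside $B$ and $v\to\mathbf 1_{\{V<V_R\}}$ a.e. Hence, uniformly for bounded $V$,
$$
u^\#\le\min\{V,V_R\}+\e V+o(1),\qquad W=\min\{V,V_R\}+o(1).
$$
It follows that if $D=u^\#-W-2\e V-\e\sqrt\eta$ is positive somewhere, then it attains its maximum at some $(V_0,\eta_0)\in(0,\infty)^2$. It remains to exclude this.

\emph{Step 3. Contradiction.} On $\Sigma_{\eta_0}$ the function $u$ is analytic and positive, and tends to $0$ at both ends. So the sets $E_\tau=\{u>\tau\}$ are relatively compact for $\tau>0$. The function $n(\tau)=m(E_\tau)$ is continuous and strictly decreasing on $(0,\max u)$, and its inverse is $u^\#_V(\cdot,\eta_0)$. Let $J(\tau)=\int_{E_\tau}u_{\eta\eta}\,dm$, which is continuous in $\tau$. At a regular value $\tau$, \eqref{eq} and the coarea formula on $\R\times\sph$ give
$$
J(\tau)\ge\int_{\partial E_\tau}\frac{P^2}{V_t}|\nabla u|,\qquad-n'(\tau)=\int_{\partial E_\tau}\frac{V_t}{|\nabla u|}.
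$$
In particular $J\ge0$. By the Cauchy-Schwarz inequality, Theorem \ref{leaves} and Sard's theorem,
\begin{equation}\label{tal}
-n'(\tau)J(\tau)\ge P(n(\tau),\eta_0)^2\qquad\text{for a.e. }\tau,
\end{equation}
where $P$ is now written as a function of $(V,\eta)$.

Let $n(\tau_0)=V_0$, and keep $E_{\tau_0}$ fixed in the coordinates $(V,x')$. Then $\eta\mapsto\int_{E_{\tau_0}}u\,dm-W(V_0,\eta)-\e\sqrt\eta$ has a maximum at $\eta_0$. Hence
$$
J(\tau_0)<W_{\eta\eta}=-P^2W_{VV}\qquad\text{at }(V_0,\eta_0).
$$
Choose $c$ with $J(\tau_0)/P^2<c<-W_{VV}$ at this point. By \eqref{tal}, $-n'\ge1/c$ a.e. near $\tau_0$. Since $n$ is monotone, $u^\#_V(\cdot,\eta_0)$ is $c$-Lipschitz near $V_0$. So $D(\cdot,\eta_0)$ is strictly convex near $V_0$, which is impossible at a maximum. Thus $D\le0$, and we let $\e\to0$.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
To prove \eqref{sets} we may assume that $\mu(B)>0$ and, by inner approximation, that $A$ is compact with $0\notin A$. Let $E_\eta$ be the part of $\Sigma_\eta$ above $A$. Subtract both sides of Lemma \ref{comp} from $m(E_\eta)$ and divide by $\eta=G/\Phi$. This gives
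$$
\int_{E_\eta}\frac{U_{\ren\setminus B}}G\,dm\ge\int_0^{m(E_\eta)}\frac{U_{\ren\setminus B^*}}G\,dV.
$$
Let $\eta\to0$. Recall that $G\to|x|^{-\lambda}$ and $|x|^\lambda d\mu=|x|^{-\beta}dx$. On the left we use $U_{\ren\setminus B}(x,z)\le U_{\ren\setminus B}(x,0)$, and on the right Fatou's lemma. We obtain \eqref{sets}.

Since $\E(|u|)\le\E(u)$, we may suppose $u\ge0$. Let $A_\tau=\{u>\tau\}$. For $p=1$ we have $\E(u)=2\int_0^\infty I(A_\tau,A_\tau)\,d\tau$, while for $p>1$
$$
\E(u)=2p(p-1)\int_0^\infty\int_0^\tau(\tau-\tau')^{p-2}I(A_\tau,A_{\tau'})\,d\tau'd\tau.
$$
So \eqref{sets} implies \eqref{PS}.

Assume now that $p>1$, that $u^*>0$ and that equality holds. For a.e. $\tau$ there is a sequence $\tau_n\to0$ such that $A=A_\tau$ and $D_n=A_{\tau_n}$ satisfy $I(A,D_n)=I(A^*,D_n^*)$. Here $D_n^*=B_{R_n}$ with $R_n\to\infty$. Put $\Psi(R)=\int_{|y|>R}|y|^{-N-\sigma-\beta}dy=cR^{-\sigma-\beta}$. Clearly
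$$
I(A^*,D_n^*)/\Psi(R_n)\to\int_{A^*}|x|^{-\beta}dx.
$$
For fixed $x$ and $R>0$, Lemma \ref{bath} applied to $D_n\cup B_R$ and $\varphi=|y|^{\lambda-N-\sigma}$ gives
$$
\int_{\ren\setminus D_n}\frac{|y|^{-\beta}dy}{|x-y|^{N+\sigma}}\ge\Big(1+\frac{|x|}R\Big)^{-N-\sigma}\Psi\big((R_n^\nu+R^\nu)^{1/\nu}\big).
$$
Divide by $\Psi(R_n)$, and let $n\to\infty$ and then $R\to\infty$. Fatou's lemma yields $\int_A|x|^\lambda d\mu\le\int_{A^*}|x|^\lambda d\mu$. Since $\lambda>0$, Lemma \ref{bath} gives $A=A^*$. Hence $u=u^*$ a.e. \qed

\begin{remark}
In case (A) the exponent $\gamma$ cannot be lowered. For a bump $u_\e$ of width $\e$ at $e_1$ we have $\E(u_\e)\le C\e^{N-\sigma}$ and $\E(u_\e^*)\ge c\e^{N\kappa/(N-\gamma)}$. So \eqref{PS} forces $\gamma\ge\frac{2N\beta}{N-\sigma}$.

For $\beta<0$, inequality \eqref{sets} forces $\gamma\ge\beta$. To see this, take $B=B_R$ and let $R\to\infty$, which gives $\int_A|x|^{\gamma-\beta}d\mu\ge\int_{A^*}|x|^{\gamma-\beta}d\mu$ for bounded $A$. We do not claim that the exponents in (B) and (C) are the smallest possible.
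\end{remark}

For radial functions we will use the weighted Hardy inequality of \cite{AB,FS}. We include a short derivation, valid for both signs of $\beta$. Let
$$
K(\varsigma)=\varsigma^{N-1-\beta}\int_{\sph}\frac{d\mathcal H^{N-1}(y')}{|e_1-\varsigma y'|^{N+\sigma}},\qquad
\Lambda_\beta=\int_0^\infty|1-\varsigma^{-\kappa/p}|^pK(\varsigma)\,d\varsigma\in(0,\infty).
$$
For radial $u$, polar coordinates give
\begin{equation}\label{polar}
\E(u)=\int_0^\infty K(\varsigma)\int_{\ren}|u(x)-u(\varsigma x)|^p|x|^{\kappa-N}dx\,d\varsigma.
\end{equation}
By the triangle inequality in $L^p(|x|^{\kappa-N}dx)$ and truncation,
\begin{equation}\label{hardy}
\E(u)\ge\Lambda_\beta\int_{\ren}u^p|x|^{\kappa-N}dx\qquad\text{if }u=u^*\in X.
\end{equation}
For $p=1$ this is an equality, because $u(x)-u(\varsigma x)$ has a fixed sign for each $\varsigma$.

\medskip
\noindent{\bf Proof of Theorem \ref{main2}.}
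We have $\|u\|_q^q=\int|u|^q|x|^{q\kappa/p-\nu}d\mu$ and $q\kappa/p\le\nu$. So Lemma \ref{bath} and Theorem \ref{main} give
\begin{equation}\label{red}
\|u\|_q\le\|u^*\|_q,\qquad\E(u^*)\le\E(u).
\end{equation}
For $u=u^*\in X$ put $M(u)=\sup|x|^{\kappa/p}u(x)$. Monotonicity and \eqref{hardy} imply
\begin{equation}\label{M}
M(u)^p\le C\E(u),\qquad\|u\|_q^q\le CM(u)^{q-p}\E(u).
\end{equation}
Hence the infimum $S$ of $\E(u)/\|u\|_q^p$ over $X\setminus\{0\}$ is positive.

We claim that $S=S(\beta,q)$. If $u=u^*$, the functions $(\min\{u,u(e_1/n)\}-1/n)^+$ increase to $u$ and have energy at most $\E(u)$. They have compact support and are constant near $0$. Averaging their dilations against a smooth kernel concentrated near $1$ produces functions in $\mathcal C_0^\infty(\ren)$. By convexity this increases the energy by a factor at most $1+o(1)$, and the claim follows. Up to this point the argument also applies to $p=1$.

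For existence we follow Lieb \cite{Li}. Take a minimizing sequence $u_n=u_n^*$ with $\|u_n\|_q=1$. By \eqref{M}, $c\le M(u_n)\le C$. The rescaling $u\mapsto\varsigma^{\kappa/p}u(\varsigma\,\cdot)$ preserves $\E$, $\|\cdot\|_q$ and $M$, so we may assume $u_n(e_1)\ge c/2$. By Helly's theorem a subsequence converges a.e. to some $u\in X\setminus\{0\}$. Let $\vartheta=\|u\|_q^q\in(0,1]$. The Brezis-Lieb lemma \cite{BL} gives
$$
S=\E(u)+\lim_n\E(u_n-u)\ge S\big(\vartheta^{p/q}+(1-\vartheta)^{p/q}\big).
$$
Since $p<q$, we get $\vartheta=1$, and $u$ is an extremal.

Let now $u\in X$ be any extremal. By \eqref{red}, $u^*$ is an extremal too and $\E(u)=\E(|u|)=\E(u^*)$. The first equality shows that $u$ has a fixed sign. Suppose that $u^*$ has compact support. Testing its Euler-Lagrange equation with a nonzero $0\le\varphi\in\mathcal C_0^\infty(\ren)$ supported away from it, we would obtain
$$
\int_{\ren}\int_{\ren}\frac{\varphi(x)\,u^*(y)^{p-1}}{|x-y|^{N+\sigma}|x|^\beta|y|^\beta}\,dx\,dy=0,
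$$
which is absurd. So $u^*>0$ everywhere, and Theorem \ref{main} gives $|u|=u^*$. \qed

\section{Application}\label{sec3}

We now compute two optimal constants. The first result strengthens the weighted Hardy inequality of \cite{AB}. Its right-hand side is a multiple of the $p$-th power of the norm of $u$ in the Lorentz space $L^{p\nu/\kappa,\,p}(\mu)$, so in case (A) it also refines \eqref{AB}. For $\beta=0$, both results and the way they are deduced from rearrangement are due to Frank and Seiringer \cite{FS}.

\begin{Theorem}\label{lorentz}
Under the hypotheses of Theorem \ref{main}, every $u\in X$ satisfies
$$
\E(u)\ge\Lambda_\beta\int_{\ren}\frac{(u^*)^p}{|x|^{ps+2\beta}}\,dx,
$$
and the constant $\Lambda_\beta$ is optimal.
\end{Theorem}

\begin{proof}
The inequality follows from \eqref{PS} and \eqref{hardy}. Take $0\ne\varphi\in\mathcal C_0^\infty(\R)$ and $u_n=|x|^{-\kappa/p}\varphi(n^{-1}\log|x|)$. In the norm of $L^p(|x|^{\kappa-N}dx)$,
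$$
\frac{\|u_n-u_n(\varsigma\,\cdot)\|}{\|u_n\|}\le|1-\varsigma^{-\kappa/p}|+\varsigma^{-\kappa/p}\min\Big\{2,\frac{C|\log\varsigma|}n\Big\}.
$$
By \eqref{polar} and dominated convergence, $\limsup\E(u_n)/\|u_n\|^p\le\Lambda_\beta$. Since $\delta>0$, Lemma \ref{bath} gives $\|u_n\|\le\|u_n^*\|$. This proves optimality.
\end{proof}

For $p=1$ the best constant in \eqref{S} itself can be found.

\begin{Theorem}\label{p1}
Let $N\ge3$, $0<s<1$ and $p=1$, and let $(\beta,\gamma)$ be of type {\rm(A)}, {\rm(B)} or {\rm(C)}. For $1<q\le\nu/\kappa$,
$$
S(\beta,q)=\Lambda_\beta\,q^{1/q}\Big(\frac{|\sph|}\kappa\Big)^{1-1/q},
$$
and this value is attained by the characteristic functions of centered balls. In particular, every set $A$ of finite $\mu$-measure satisfies
$$
\int_A\int_{\ren\setminus A}\frac{dy\,dx}{|x-y|^{N+s}|x|^\beta|y|^\beta}\ge\frac{S(\beta,\nu/\kappa)}2\Big(\int_A\frac{dx}{|x|^\gamma}\Big)^{\kappa/\nu},
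$$
with equality for centered balls.
\end{Theorem}

\begin{proof}
By the first part of the proof of Theorem \ref{main2}, it is enough to minimize over $u=u^*\in X$. Write $\{u>\tau\}=B_{R(\tau)}$. The equality in \eqref{hardy} and Minkowski's inequality give
$$
\E(u)=\Lambda_\beta\frac{|\sph|}\kappa\int_0^\infty R(\tau)^\kappa d\tau,\qquad
\|u\|_q\le\Big(\frac{|\sph|}{q\kappa}\Big)^{1/q}\int_0^\infty R(\tau)^\kappa d\tau.
$$
The second relation is an equality for $u=\mathbf 1_{B_R}$, which gives the value of $S(\beta,q)$. The last assertion now follows from \eqref{sets} with $B=A$.
\end{proof}

\end{document}
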